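\documentclass[12pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Self-reciprocal polynomials and the COE]
{Self-reciprocal polynomials, row reduction and the Circular
Orthogonal Ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Farmer, Mezzadri and Snaith
on the zeros of a random self-reciprocal polynomial conditioned to
have all its zeros on the unit circle. One differentiation shows that
the Jacobian matrix of the problem row reduces to a Vandermonde
matrix.
\end{abstract}

\maketitle

\section{Introduction}

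Zeros of arithmetic $L$-functions appear to repel each other
quadratically, as the eigenvalues of a Haar distributed unitary matrix
do. Farmer, Mezzadri and Snaith~\cite{FMS} asked whether this could be
a consequence of the functional equation and the Riemann hypothesis
alone. In a polynomial model of that question they found linear
repulsion instead. In odd degree they found exactly the eigenvalue law
of the Circular Orthogonal Ensemble (COE).

Their theorem rests on a Jacobian calculation several pages long. The
purpose of this paper is to replace that calculation by a single
derivative followed by row operations.

\subsection{Random polynomials}

A polynomial
\begin{equation}
f(z)=a_0z^N+a_1z^{N-1}+\cdots+a_N,\qquad a_0=1,\quad a_N=e^{i\phi},
\end{equation}
with $\phi$ real, is \emph{self-reciprocal} if
$a_{N-n}=a_N\overline{a}_n$ for all $n$. This symmetry plays the part
of the functional equation. Every monic polynomial with all its zeros
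on the unit circle has it, and also satisfies $|a_n|\le\binom Nn$.
Random self-reciprocal polynomials with Gaussian coefficients were
studied by Bogomolny, Bohigas and Leboeuf~\cite{BBL}.

Throughout, $m=\lfloor N/2\rfloor$. By the \emph{free coefficients} of
$f$ we mean
\begin{equation}\label{eq:free}
\begin{aligned}
(a_1,\ldots,a_m,\phi)&\in\C^m\times\R/2\pi\Z &&\text{if $N$ is odd},\\
(a_1,\ldots,a_m)&\in\C^m &&\text{if $N$ is even}.
\end{aligned}
\end{equation}
In both cases there are $N$ real parameters. They determine $f$,
provided in the even case that $a_m\ne0$, since then
$a_N=a_m/\overline{a}_m$.

\subsection{Results and discussion}

Write $\Delta(z_1,\ldots,z_N)=\prod_{j<k}(z_k-z_j)$, and let $e_n$ be
the $n$th elementary symmetric function. The main result is Theorem~1.1
of~\cite{FMS}.

\begin{theorem}\label{thm:complex}
Let the free coefficients of a self-reciprocal polynomial of degree $N$
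be independent, with $a_n$ uniform on the disk $|a_n|\le\binom Nn$ and,
for odd $N$, with $\phi$ uniform on $\R/2\pi\Z$. Conditional on all the
zeros $z_j=e^{i\delta_j}$ lying on the unit circle, the angles
$\delta_1,\ldots,\delta_N$ have joint density proportional to
\begin{equation}
\begin{aligned}
&|\Delta(z_1,\ldots,z_N)| &&\text{if $N$ is odd},\\
&|e_{N/2}(z_1,\ldots,z_N)\,\Delta(z_1,\ldots,z_N)|
&&\text{if $N$ is even},
\end{aligned}
\end{equation}
where $e_{N/2}(z_1,\ldots,z_N)=(-1)^{N/2}a_{N/2}$. For odd $N$ the
zeros are therefore distributed as the eigenvalues of $COE(N)$.
\end{theorem}

The last assertion only names the density $|\Delta|$;
see~\cite{Mehta}. The same method gives the companion result for real
coefficients, Theorem~1.2 of~\cite{FMS}.

\begin{theorem}\label{thm:real}
Let $a_N=1$ and $a_{N-n}=a_n$, where $a_1,\ldots,a_m$ are independent
and $a_n$ is uniform on the real interval $|a_n|\le\binom Nn$.
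Conditional on all the zeros lying on the unit circle, they are
$e^{\pm it_1},\ldots,e^{\pm it_m}$ with $t_j\in[0,\pi]$, together with
$-1$ if $N$ is odd, and $t_1,\ldots,t_m$ have joint density
proportional to
\begin{equation}\label{eq:realdensity}
\prod_j|e^{it_j}-e^{-it_j}|\;
\prod_{j<k}|e^{it_k}-e^{it_j}|\,|e^{it_k}-e^{-it_j}|.
\end{equation}
\end{theorem}

As in~\cite{FMS}, both theorems come down to the Jacobian of the free
coefficients with respect to the angles. The calculation
in~\cite{FMS} has three stages. The self-reciprocal relation is
differentiated, separately for each parity, to bring in all $N$
coefficients. The Jacobian of the $N$ elementary symmetric functions is
then evaluated by antisymmetry and a comparison of monomials. Finally a
second, analytically continued, change of variables returns to real
parameters. The real case has its own argument, which uses auxiliary
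polynomials and a chain of trigonometric determinants.

We need none of these stages. The gradient of $a_n$ is the row
$(z_1^n,\ldots,z_N^n)$, times $-i$, plus multiples of the rows of lower
positive powers. Conjugation supplies the negative powers, and $\phi$
supplies the zeroth power. So the Vandermonde matrix is already present
in the free coefficients. In even degree the zeroth power is missing,
and the equation $f(z_j)=0$ restores it at the cost of the factor
$a_{N/2}$. No auxiliary coordinates are introduced, and the only
determinant we evaluate is Vandermonde's.

The ingredients are classical. Our one identity, \eqref{eq:key} below,
is synthetic division of $f(z)$ by $z-z_j$, or equivalently a
differential form of Newton's identities. The closest argument we know
is that of DiPippo and Howe~\cite[\S2.2]{DH}. They treat real
polynomials of even degree by substituting $z+1/z$ and then passing to
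power sums, and they observe that both changes of variables are
triangular. Haake \emph{et al.}~\cite{HKSSZ} use Newton's identities to
relate the coefficients of the characteristic polynomial of a unitary
matrix to its first $N/2$ traces. Gaussian elimination is also a
familiar way to find the Jacobian from zeros to coefficients for
polynomials with no symmetry; see for instance~\cite[Appendix~D]{KK}.
Petersen and Sinclair~\cite[Lemma~4.1]{PS} obtain the Vandermonde
Jacobian when $a_N$ is held fixed, and parts of
Theorem~\ref{thm:complex} can be deduced from work of Sommers, Haake
and Weber~\cite{SHW}. For these last two calculations we rely on the
account in~\cite{FMS}. None of the results in this paragraph is used
below.

Section~\ref{sec:proofs} reduces the theorems to two Jacobians, which
are computed in Sections~\ref{sec:complex} and~\ref{sec:real}.
Appendix~A, which is not needed for the theorems, extends the
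calculation to zeros off the circle.

\section{Proofs of the theorems}\label{sec:proofs}

For $\delta\in\R^N$ put $z_j=e^{i\delta_j}$, and let $\Phi(\delta)$ be
the vector of free coefficients of $f(z)=\prod_j(z-z_j)$. Let $J_\C$ be
the Jacobian determinant of $\Phi$, each complex $a_n$ being counted as
the pair $\Re a_n,\Im a_n$. We abbreviate $\Delta(z_1,\ldots,z_N)$
to~$\Delta$.

\begin{lemma}\label{lem:complex}
We have $|J_\C|=2^{-m}|\Delta|$ for odd $N$, and
$|J_\C|=2^{-m}|a_m\Delta|$ for even $N$.
\end{lemma}

The proof is in Section~\ref{sec:complex}.

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $D$ be the open set $0<\delta_1<\cdots<\delta_N<2\pi$, from which
we remove the zero set of $a_m$ if $N$ is even. The map $\Phi$ is
injective on $D$, because the free coefficients determine $f$. By the
lemma it is a diffeomorphism of $D$ onto an open set.

The part of the closed simplex
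$0\le\delta_1\le\cdots\le\delta_N\le2\pi$ outside $D$ is a null set,
since $a_m$ is a nonzero trigonometric polynomial in $\delta$. Its
image under the smooth map $\Phi$ is null as well. Thus the event on
which we condition is $\Phi(D)$, up to a null set. The bounds
$|a_n|\le\binom Nn$ hold throughout $\Phi(D)$, so the conditional law
is normalized Lebesgue measure there. By the change of variables
formula the ordered angles have density proportional to $|J_\C|$. This
is a symmetric function, so the same is true of the angles in random
order.
\end{proof}

For the real case, let $J_\R$ be the Jacobian determinant of
$a_1,\ldots,a_m$ with respect to $t_1,\ldots,t_m$, where
\begin{equation}\label{eq:realf}
f(z)=(z+1)^{N-2m}\prod_{j=1}^m(z-e^{it_j})(z-e^{-it_j}).
\end{equation}

\begin{lemma}\label{lem:real}
For either parity of $N$, the quantity $|J_\R|$
equals~\eqref{eq:realdensity}.
\end{lemma}

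The proof is in Section~\ref{sec:real}.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Suppose that $f$ is real, has $a_N=1$, and has all its zeros on the
circle. The nonreal zeros form conjugate pairs, and $a_N=1$ forces the
zero at $1$ to have even multiplicity. Hence $f$ has the
form~\eqref{eq:realf}. Conversely, every polynomial~\eqref{eq:realf} is
real and self-reciprocal with $a_N=1$. Now repeat the preceding proof
with $D=\{0<t_1<\cdots<t_m<\pi\}$ and Lemma~\ref{lem:real}.
\end{proof}

\section{The Jacobian: complex case}\label{sec:complex}

\begin{proof}[Proof of Lemma~\ref{lem:complex}]
The reversed polynomial $F(w)=\sum_n a_nw^n=\prod_j(1-z_jw)$
satisfies, for $|w|<1$,
\begin{equation}\label{eq:dF}
i\,\frac{\partial F}{\partial\delta_j}
=F(w)\,\frac{z_jw}{1-z_jw}
=F(w)\sum_{k\ge1}z_j^kw^k.
\end{equation}
For $k\in\Z$ let $R_k$ be the row vector $(z_1^k,\ldots,z_N^k)$.
Comparing coefficients of $w^n$ in~\eqref{eq:dF} gives
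\begin{equation}\label{eq:key}
i\nabla a_n=R_n+a_1R_{n-1}+\cdots+a_{n-1}R_1,
\end{equation}
where $\nabla$ is the gradient in $\delta$. Since $|z_j|=1$ and
$\phi=N\pi+\sum_j\delta_j$, we also have
\begin{equation}\label{eq:conj}
-i\nabla\overline{a}_n
=R_{-n}+\overline{a}_1R_{-(n-1)}+\cdots+\overline{a}_{n-1}R_{-1},
\qquad \nabla\phi=R_0.
\end{equation}

In the Jacobian matrix, replace the two rows $\nabla\Re a_n$,
$\nabla\Im a_n$ by $i\nabla a_n$, $-i\nabla\overline{a}_n$, for each
$n\le m$. This multiplies the modulus of the determinant by $2^m$. For
$n=1,2,\ldots,m$ in turn, \eqref{eq:key} and~\eqref{eq:conj} show that
subtracting multiples of earlier rows reduces these two rows to $R_n$,
$R_{-n}$. Therefore
\begin{equation}\label{eq:reduced}
2^m|J_\C|=
\begin{cases}
|\det(R_{-m},\ldots,R_{-1},R_0,R_1,\ldots,R_m)|&\text{if $N$ is odd},\\
|\det(R_{-m},\ldots,R_{-1},R_1,\ldots,R_m)|&\text{if $N$ is even}.
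\end{cases}
\end{equation}

The $N$ consecutive rows $R_{-m},\ldots,R_{N-1-m}$ have determinant of
modulus $|\Delta|$, because multiplying column $j$ by $z_j^m$ gives the
Vandermonde matrix. This settles the odd case. If $N=2m$, the equations
$z_j^{-m}f(z_j)=0$ say that
\begin{equation}\label{eq:relation}
R_m+a_1R_{m-1}+\cdots+a_mR_0+\cdots+a_NR_{-m}=0.
\end{equation}
So adding multiples of the other rows in~\eqref{eq:reduced} turns $R_m$
into $-a_mR_0$. After we take out the factor $-a_m$ and reorder, the
rows are again consecutive, and $2^m|J_\C|=|a_m\Delta|$.
\end{proof}

This completes the proof of Theorem~\ref{thm:complex}.

\section{The Jacobian: real case}\label{sec:real}

\begin{proof}[Proof of Lemma~\ref{lem:real}]
The variable $t_j$ moves two zeros of~\eqref{eq:realf} in opposite
directions, so~\eqref{eq:dF} gives
\begin{equation}
\frac{\partial F}{\partial t_j}
=-iF(w)\sum_{k\ge1}(e^{ikt_j}-e^{-ikt_j})w^k
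=F(w)\sum_{k\ge1}2\sin(kt_j)\,w^k.
\end{equation}
Hence the gradient in $t$ of $a_n$ is
$S_n+a_1S_{n-1}+\cdots+a_{n-1}S_1$, where
$S_k=(2\sin kt_1,\ldots,2\sin kt_m)$, and
$J_\R=\det(S_1,\ldots,S_m)$. Now $\sin kt/\sin t$ is a monic polynomial
of degree $k-1$ in $2\cos t$, so one more row reduction yields
\begin{equation}
J_\R=\Delta(2\cos t_1,\ldots,2\cos t_m)\prod_j2\sin t_j.
\end{equation}
Its modulus is~\eqref{eq:realdensity}, because
$|2\sin t|=|e^{it}-e^{-it}|$ and
\begin{equation*}
2\cos t-2\cos s=e^{-it}(e^{it}-e^{is})(e^{it}-e^{-is}).\qedhere
\end{equation*}
\end{proof}

\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A. Zeros off the unit circle}

Lemma~3.1 of~\cite{FMS} is more general than Lemma~\ref{lem:complex},
and the same row reduction proves it. Let the zeros $z_1,\ldots,z_N$
consist of $L$ points $e^{i\delta_l}$ and $M$ pairs
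$\rho_r^{\pm1}e^{i\theta_r}$, where $\rho_r>0$ and $N=L+2M$. Let $J$ be
the Jacobian of the free coefficients with respect to the $N$ real
variables $\delta_l,\rho_r,\theta_r$. We claim that
\begin{equation}\label{eq:general}
|J|=2^{M-m}\prod_{r=1}^M\rho_r^{-1}\times
\begin{cases}
|\Delta|&\text{if $N$ is odd},\\
|a_m\Delta|&\text{if $N$ is even}.
\end{cases}
\end{equation}

Write $z_j=e^{i\eta_j}$, where $\eta_j$ is either $\delta_l$ or
$\theta_r\mp i\log\rho_r$. Let $B$ be the matrix whose $j$th row is the
gradient of $\eta_j$ in the real variables. It is block diagonal, with
a block $(1)$ for each $\delta_l$ and a $2\times2$ block of determinant
$\pm2i/\rho_r$ for each pair. Thus $|\det B|=2^M\prod_r\rho_r^{-1}$.

By the chain rule, \eqref{eq:key} holds with $R_kB$ in place of $R_k$,
and $\nabla\phi=R_0B$. Complex conjugation permutes the $\eta_j$, so
the conjugate of $R_kB=\sum_je^{ik\eta_j}\nabla\eta_j$ is $R_{-k}B$.
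Hence~\eqref{eq:conj} holds with the same replacement, and $2^m|J|$ is
$|\det B|$ times the right side of~\eqref{eq:reduced}. The evaluation
of that right side used only $f(z_j)=0$ and $|z_1\cdots z_N|=1$, both
of which remain true. This proves~\eqref{eq:general}.

\end{document}
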